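\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[Random patterns and complete hypergraphs]{Random patterns and spectral Tur\'an-type problems for complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_k^r$ be the complete $r$-graph on $k$ vertices, let $\pi(K_k^r)$ be its Tur\'an density, and put $h=\min\{r,k-r\}$. We prove that
\[
1-\pi(K_k^r)\le(1+o(1))\,(k-r)\ln h\Big/\binom kr\qquad\text{as }h\to\infty ,
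\]
with no assumption on the relative sizes of $k$ and $r$. This was previously known only for $k-r=o(\sqrt r)$. For $k\ge2r$ it improves the bound of Frankl--R\"odl and Sidorenko by a factor of order at least $r/\ln r$, and it is within a factor $(1+o(1))r\ln r$ of de Caen's lower bound. The same estimate governs the maximum $\alpha$-spectral radius of $K_k^r$-free $r$-graphs for every $\alpha\ge1$. The construction is a random pattern in which the probability of deleting a multiset grows geometrically with its number of repetitions. As an application, we obtain $r$-graphs with $O(r^2q^r\ln r)$ edges that are not $q$-colorable, uniformly in $q$. We also answer in the negative a question of Zheng, Li and Su on spectral extremal pattern-colorable hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $G$ is a family $E(G)$ of $r$-element subsets of a finite set $V(G)$, and $e(G)$ denotes its number of edges. We write $K_k^r$ for the complete $r$-graph on $k$ vertices, and always assume $k>r\ge2$. The \emph{Tur\'an number} $ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$, and the \emph{Tur\'an density} of $F$ is $\pi(F)=\lim_{n\to\infty}ex(n,F)/\binom nr$. Tur\'an \cite{T} determined $ex(n,K_k^2)$ and asked for its analogue for $r\ge3$. No value of $\pi(K_k^r)$ with $k>r\ge3$ is known, and Erd\H os \cite{E81} offered a prize for any one of them; see the survey \cite{S95}.

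The spectral form of Tur\'an's theorem is due to Nikiforov \cite{N07}. For hypergraphs the relevant parameter is the $\alpha$-spectral radius $\lambda^{(\alpha)}$, introduced by Keevash, Lenz and Mubayi \cite{KLM} and studied in depth by Nikiforov \cite{N14}. Zheng, Li and Su \cite{ZLS} showed that if the forbidden family is degree-stable with respect to a pattern and $\alpha>1$, then the spectral extremal hypergraphs of large order are colorable by that pattern. This covers expansions of color-critical graphs. For the pattern of $k$-chromatic hypergraphs, the resulting optimization problem was recently solved by Liu and Luo \cite{LL}. These methods need the extremal pattern as an input, so they do not apply to the most basic question of the subject.

\begin{pro}\label{p:main}
How large can $\lambda^{(\alpha)}(G)$ be for a $K_k^r$-free $r$-graph $G$ of order $n$?
\end{pro}

By a theorem of Nikiforov, the answer is $(\pi(K_k^r)+o(1))n^{r-r/\alpha}$, so Problem \ref{p:main} is asymptotically the same as Tur\'an's problem. It is customary to measure the missing edges. Throughout the paper we put
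\[
R=k-r,\qquad h=\min\{r,R\},\qquad t(k,r)=1-\pi(K_k^r),\qquad \mu(k,r)=\binom kr\,t(k,r).
\]
Double counting gives $\mu(k,r)\ge1$, and de Caen \cite{dC} proved that $\mu(k,r)\ge k/r$.

In the other direction, Frankl and R\"odl \cite{FR} showed that $\mu(r+R,r)=O(R^2\ln r)$ for fixed $R$ and large $r$. Pikhurko \cite{P25} removed the dependence on $r$ and obtained $\limsup_{r\to\infty}\mu(r+R,r)\le(1+o(1))R\ln R$ as $R\to\infty$. For recent progress on the case $R=1$, see \cite{GKPW}. For $R\ge r/\log_2r$, Sidorenko \cite{S97} derived from the Frankl--R\"odl construction that $\mu(k,r)\le(1+o(1))R\ln\binom kr$. Liu and Pikhurko extended both results as follows.

\begin{thm}[\cite{LP}]\label{t:LP}
For every $\varepsilon>0$ there is $R_0$ such that the following hold for all $r$ and all $R\ge R_0$.
\begin{enumerate}
\item $\mu(r+R,r)\le(1+\varepsilon)R\ln\binom{r+R}{R}$.
\item If $R\le\sqrt{18r\ln r}$, then $\mu(r+R,r)\le\me^{18R^2/r}(1+\varepsilon)R\ln R$.
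\end{enumerate}
\end{thm}

Their stated aim was to extend the bound $(1+o(1))R\ln R$ to as large a range of $R$ as possible, and part (2) reaches $R=o(\sqrt r)$. For $R\ge r^{1/2+\varepsilon}$ only part (1) is available. It gives, for instance, $\mu(2r,r)=O(r^2)$.

The constructions in question are described by patterns, a notion due to Pikhurko \cite{P14}. An \emph{$r$-pattern} is a pair $P=([l],E)$, where $E$ is a family of $r$-multisets on $[l]$. An $r$-graph is \emph{$P$-colorable} if some map from its vertices to $[l]$ sends every edge to a member of $E$. The class of such $r$-graphs is denoted by $\Col(P)$. Frankl and R\"odl start from all $r$-multisets and delete a random family of simple ones, together with every multiset that has a repeated element. The second deletion is affordable only if $l$ is at least about $\binom kr$, and $\ln l$ then enters the bound through a union bound.

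We instead multiply the probability of deletion by a fixed factor for each repetition. This allows the relevant number of classes to be polynomial in $k$. The $k$-multisets that escape the random deletion are destroyed through their first $r$ elements. That device comes from Pikhurko's construction \cite{P25}, which has a precursor in the covering codes of Krivelevich, Sudakov and Vu \cite{KSV}. We combine it with classes of two different sizes to obtain the leading constant $1$.

Section 2 collects the definitions and known results that we need, and Section 3 gives the construction (see Theorem \ref{t:pattern}). In Section 4 we prove our main result (see Theorem \ref{t:main}):
\begin{equation}\label{e:main}
\mu(k,r)\le(1+o(1))\,R\ln h\qquad\text{as }h\to\infty .
\end{equation}
Thus the bound $(1+o(1))R\ln R$ holds for every $r$, and it improves further when $R>r$. In particular $\mu(2r,r)\le(1+o(1))r\ln r$. For every $k\ge2r$, the ratio between the upper bound and de Caen's lower bound drops from order at least $r^2$ to at most $(1+o(1))r\ln r$. We do not close this gap. The consequence for Problem \ref{p:main} is Corollary \ref{c:spec}. In the last section we apply \eqref{e:main} to hypergraph colorings, answer a question from \cite{ZLS}, and state an open problem.

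\section{Preliminaries}

We write $(n)_j=n(n-1)\cdots(n-j+1)$, and use the standard bounds $(n/j)^j\le\binom nj\le(\me n/j)^j$ and $(n)_j\ge(n/\me)^j$ for $1\le j\le n$. All constants implied by $O(\cdot)$ in Section 4 are absolute.

For an $r$-graph $G$ on $[n]$ and $\alpha\ge1$, the \emph{$\alpha$-spectral radius} is
\[
\lambda^{(\alpha)}(G)=\max_{\|\mathbf x\|_\alpha=1}\ r!\sum_{e\in E(G)}\prod_{v\in e}x_v .
\]
Let $Mon(F)$ be the class of $F$-free $r$-graphs. For a class $\mathcal P$, let $\lambda^{(\alpha)}(\mathcal P,n)$ be the maximum of $\lambda^{(\alpha)}(G)$ over its members of order $n$.

\begin{lem}[\cite{KNS}]\label{l:KNS}
For $n\ge r$, the ratio $ex(n,F)/\binom nr$ is non-increasing in $n$. In particular, $ex(n,F)\ge\pi(F)\binom nr$.
\end{lem}

\begin{lem}[\cite{dC}]\label{l:dC}
For all $k>r\ge2$ we have $t(k,r)\ge1/\binom{k-1}{r-1}$.
\end{lem}

\begin{lem}[\cite{N14}; see also {\cite[Section 2]{ZLS}}]\label{l:flat}
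Suppose that $Mon(F)$ is closed under blow-ups. Then $\lambda^{(\alpha)}(G)\le\pi(F)n^{r-r/\alpha}$ for every $\alpha\ge1$ and every $F$-free $r$-graph $G$ of order $n$.
\end{lem}

A \emph{Tur\'an $(n,k,r)$-system} is an $n$-vertex $r$-graph in which every $k$ vertices contain an edge, that is, the complement of a $K_k^r$-free $r$-graph. The next observation is standard.

\begin{lem}\label{l:union}
If $g\ge1$ and $k_0>r$ are integers and $k\ge g(k_0-1)+1$, then $t(k,r)\le t(k_0,r)/g^{r-1}$.
\end{lem}

\begin{proof}
The disjoint union of $g$ smallest Tur\'an $(n,k_0,r)$-systems is a Tur\'an $(gn,k,r)$-system, by the pigeonhole principle. Its edge density tends to $t(k_0,r)/g^{r-1}$ as $n\to\infty$.
\end{proof}

For multisets $A$ and $K$, we write $A\subseteq K$ if no element has larger multiplicity in $A$ than in $K$. We write $A+D$ for the union of $A$ and $D$ with multiplicities added.

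\begin{defi}
A family $\cT$ of $r$-multisets on $[l]$ is a \emph{$k$-Tur\'an family} if every $k$-multiset on $[l]$ contains a member of $\cT$. Given a probability vector $\theta=(\theta_1,\dots,\theta_l)$, the \emph{weight} $w_\theta(\cT)$ is the probability that $r$ independent samples from $\theta$ form a member of $\cT$.
\end{defi}

\begin{lem}\label{l:family}
If $\cT$ is a $k$-Tur\'an family, then $t(k,r)\le w_\theta(\cT)$ for every probability vector $\theta$.
\end{lem}

\begin{proof}
Let $P=([l],E)$, where $E$ consists of the $r$-multisets outside $\cT$. Under any map from $V(K_k^r)$ to $[l]$, the image is a $k$-multiset, so some edge is sent to a member of $\cT$. Hence every $P$-colorable $r$-graph is $K_k^r$-free. Now split $n$ vertices into classes of sizes $\theta_in+O(1)$, and take all $r$-sets whose multiset of classes lies in $E$. This $r$-graph is $P$-colorable, and its edge density tends to $1-w_\theta(\cT)$.
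\end{proof}

\section{Random patterns with weighted repetitions}

For a multiset $A$, let $\rho(A)$ be its \emph{number of repetitions}: the size of $A$ minus the number of distinct elements of $A$. Throughout this section $B=\binom kr$.

\subsection{Counting sub-multisets}

A $k$-multiset with repetitions contains fewer than $B$ distinct $r$-multisets. We show that a modest reward for each repetition makes up for this loss.

\begin{defi}
A real number $L\ge1$ is \emph{admissible} for $(k,r)$ if every $k$-multiset $K$ satisfies
\[
\sum_{A\subseteq K,\ |A|=r}L^{\rho(A)}\ge B ,
\]
where each $r$-multiset $A$ is counted once.
\end{defi}

In the next two proofs we regard $K$ as a set of $k$ labelled elements, divided into \emph{groups} of equal elements. An element that forms a group by itself is a \emph{singleton}. The first lemma is efficient when $R\le r$, and the second when $R\ge r$.

\begin{lem}\label{l:adm1}
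The number $L=B^{4/r}$ is admissible for $(k,r)$.
\end{lem}

\begin{proof}
Let $b$ be the number of elements of $K$ that are not singletons. These elements account for at least $b/2$ repetitions.

Suppose that $b\le r/2$. Adding $r-b$ singletons to these $b$ elements gives $\binom{k-b}{r-b}$ distinct $r$-multisets, each with at least $b/2$ repetitions. They suffice, because
\[
B\Big/\binom{k-b}{r-b}=\prod_{i=0}^{b-1}\Big(1+\frac{R}{r-i}\Big)\le\Big(1+\frac{2R}{r}\Big)^{b}\le\Big(\frac kr\Big)^{2b}\le B^{2b/r}=L^{b/2}.
\]

Suppose that $b>r/2$. It is enough to find one $r$-multiset $A\subseteq K$ with $\rho(A)\ge r/4$. If $b\le r$, take any $A$ containing all $b$ elements. If $b>r$, take groups of size at least two one after another until $r$ elements are collected, truncating the last group if necessary. At most $(r+1)/2$ groups are used, so $\rho(A)\ge(r-1)/2\ge r/4$.
\end{proof}

\begin{lem}\label{l:adm2}
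The number $L=22k^{1+4/r}/r$ is admissible for $(k,r)$.
\end{lem}

\begin{proof}
Let $K$ have $s$ singletons, and number its other groups $1,\dots,T$, with sizes $k_1,\dots,k_T\ge2$. For $J\subseteq[T]$ put
\[
\sigma(J)=\sum_{i\in J}k_i,\qquad d(J)=\sigma(J)-|J|,
\]
and note that $\prod_{i\in J}k_i\le2^{d(J)}$. For an $r$-subset $X$ of the labelled elements, let $J(X)\subseteq[T]$ be the set of numbered groups that meet $X$.

For two kinds of sets $J$ we define a family $\cX_J$ of $r$-subsets and a family $\cA_J$ of $r$-multisets contained in $K$, and we show that
\begin{equation}\label{e:charge}
|\cX_J|\le\sum_{A\in\cA_J}L^{\rho(A)}.
\end{equation}
In both cases we write $u=r-|J|$.

\smallskip
\noindent\textbf{Case 1: $\sigma(J)<r$.} Let $\cX_J$ consist of all $X$ with $J(X)=J$. Let $\cA_J$ consist of the multisets formed by all elements of the groups in $J$ together with $r-\sigma(J)$ singletons. Put $d=d(J)$. Then $u\ge r/2$ and $u-d=r-\sigma(J)>0$. Moreover $|\cA_J|=\binom s{u-d}$, and every $A\in\cA_J$ has $\rho(A)=d$.

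A set $X\in\cX_J$ can be specified by choosing one element from each group in $J$, and then $u$ of the remaining $s+d$ available elements. Hence
\[
|\cX_J|\le2^d\binom{s+d}{u}=2^d\,\frac{(s+d)_d}{(u)_d}\binom s{u-d}\le\Big(\frac{2\me k}{u}\Big)^d|\cA_J|\le L^d|\cA_J| .
\]

\smallskip
\noindent\textbf{Case 2: $\sigma(J)\ge r$ and $\sigma(J^-)<r$, where $J^-=J\setminus\{\max J\}$.} Let $\cX_J$ consist of all $X$ such that $J$ is an initial segment of $J(X)$. Let $\cA_J=\{A_J\}$, where $A_J$ is formed by all elements of the groups in $J^-$ and $r-\sigma(J^-)\ge1$ elements of the group $\max J$. Then $\rho(A_J)=u$. From $2|J^-|\le\sigma(J^-)\le r-1$ we get $u\ge(r-1)/2\ge r/4$, and also $d(J^-)\le r-1-|J^-|=u$.

A set $X\in\cX_J$ can be specified by choosing one element from each group in $J$, and then $u$ further elements. Since $8\me<22$,
\[
|\cX_J|\le k\,2^{u}\binom ku\le k\Big(\frac{8\me k}{r}\Big)^u\le\Big(\frac{8\me k^{1+4/r}}{r}\Big)^u\le L^u .
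\]

\smallskip
This proves \eqref{e:charge}. Every $r$-subset $X$ lies in some $\cX_J$. Indeed, if $\sigma(J(X))<r$, take $J=J(X)$; otherwise take the shortest initial segment $J$ of $J(X)$ with $\sigma(J)\ge r$. The families $\cA_J$ are pairwise disjoint, because the numbered groups represented in a member of $\cA_J$ are exactly those in $J$. Summing \eqref{e:charge} over $J$ completes the proof.
\end{proof}

\subsection{The cost of the rewards}

\begin{lem}\label{l:moment}
Let $L\ge1$, and let $\theta$ be a probability vector on $[l]$ with $(L-1)r\theta_i\le1$ for all $i$. If $A$ is the multiset formed by $r$ independent samples from $\theta$, then
\[
\mathbb E\,L^{\rho(A)}\le\exp\Big((L-1)r^2\sum_{i=1}^l\theta_i^2\Big).
\]
\end{lem}

\begin{proof}
Let $m_i$ be the multiplicity of $i$ in $A$, so that $\rho(A)=\sum_i\max\{m_i-1,0\}$. By the binomial theorem, every integer $m\ge0$ satisfies
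\[
L^{\max\{m-1,0\}}\le1+\sum_{j\ge2}\binom mj(L-1)^{j-1}.
\]
For nonnegative integers $j_1,\dots,j_l$, the multinomial distribution gives
\[
\mathbb E\prod_i\binom{m_i}{j_i}=(r)_{j_1+\dots+j_l}\prod_i\frac{\theta_i^{j_i}}{j_i!}\le\prod_i\frac{(r\theta_i)^{j_i}}{j_i!}.
\]
Multiplying the first inequality over $i$ and expanding, we obtain
\[
\mathbb E\,L^{\rho(A)}\le\prod_i\Big(1+\sum_{j\ge2}\frac{(r\theta_i)^j(L-1)^{j-1}}{j!}\Big)\le\prod_i\big(1+(L-1)r^2\theta_i^2\big).
\]
The last step uses $(L-1)r\theta_i\le1$ and $\sum_{j\ge2}1/j!<1$. The lemma follows.
\end{proof}

\subsection{The construction}

\begin{thm}\label{t:pattern}
Let $L$ be admissible for $(k,r)$. Let $0<\delta\le1$ satisfy $(1-\delta)^r\le1/B$, and let $M\ge(L-1)r\delta$ be a positive integer. Put
\[
\nu=\ln B+\ln\binom{M+R-1}{R}.
\]
Then
\[
\mu(k,r)\le2+\nu\exp\big((L-1)r^2\delta^2/M\big).
\]
\end{thm}

\begin{proof}
Let $N$ be a positive integer with $N\ge(L-1)r$, and put $l=N+M$. Call $1,\dots,N$ \emph{light} and $N+1,\dots,N+M$ \emph{heavy}. Let $\theta_i=(1-\delta)/N$ for light $i$, and $\theta_i=\delta/M$ for heavy $i$. We define three families of $r$-multisets on $[l]$.
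\begin{itemize}
\item $\cT_1$ is random. It contains each $r$-multiset $A$ independently, with probability $p_A=\min\{1,\nu L^{\rho(A)}/B\}$.
\item $\cT_2$ consists of the $r$-multisets with no heavy element.
\item $\cT_3$ consists of the $r$-multisets $A$ for which there is an $R$-multiset $D$ of heavy elements such that $A+D$ contains no member of $\cT_1$.
\end{itemize}

For every outcome, $\cT=\cT_1\cup\cT_2\cup\cT_3$ is a $k$-Tur\'an family. To see this, list a $k$-multiset $K$ in non-decreasing order and write $K=A+D$, where $A$ consists of the first $r$ terms. If $A$ has no heavy element, then $A\in\cT_2$. Otherwise all elements of $D$ are heavy. In that case either $K$ contains a member of $\cT_1$, or $A\in\cT_3$.

We now bound the expected weights. Lemma \ref{l:moment} applies to $\theta$ by the choice of $M$ and $N$, and gives
\[
\mathbb E\,w_\theta(\cT_1)\le\frac\nu B\exp\Big((L-1)r^2\Big(\frac{\delta^2}{M}+\frac1N\Big)\Big).
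\]
Next, $w_\theta(\cT_2)=(1-\delta)^r\le1/B$.

Finally, fix a $k$-multiset $K$. The probability that it contains no member of $\cT_1$ is $\prod_{A\subseteq K}(1-p_A)$. This is zero if $p_A=1$ for some $A\subseteq K$. Otherwise it is at most
\[
\exp\Big(-\frac\nu B\sum_{A\subseteq K,\ |A|=r}L^{\rho(A)}\Big)\le\me^{-\nu},
\]
because $L$ is admissible. There are $\binom{M+R-1}{R}$ choices for $D$ in the definition of $\cT_3$. Hence each $r$-multiset belongs to $\cT_3$ with probability at most $\binom{M+R-1}{R}\me^{-\nu}=1/B$, and so $\mathbb E\,w_\theta(\cT_3)\le1/B$.

Choose an outcome for which $w_\theta(\cT)$ is at most its expectation. Lemma \ref{l:family} gives
\[
\mu(k,r)\le2+\nu\exp\Big((L-1)r^2\Big(\frac{\delta^2}{M}+\frac1N\Big)\Big).
\]
Since $\nu$ does not depend on $N$, we may let $N\to\infty$.
\end{proof}

\section{Tur\'an-type problems for complete hypergraphs}

We first choose the parameters in Theorem \ref{t:pattern}.

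\begin{thm}\label{t:explicit}
There is an absolute constant $C$ such that for all $k>r\ge3$,
\[
\mu(k,r)\le R\ln\Big(h+\frac rR\Big)+CR\ln\ln r .
\]
\end{thm}

\begin{proof}
Since $\ln\ln r\ge\ln\ln3>0$, terms of order $O(R)$ can be absorbed in the error term.

Assume first that $k\le2r^3$. Let $B=\binom kr$, let $L>1$ be an admissible number specified below, and put
\[
\delta=\min\Big\{1,\frac{\ln B}{r}\Big\},\qquad M=\big\lceil(L-1)r^2\delta^2\ln r\big\rceil .
\]
Then $(1-\delta)^r\le1/B$. Also $M\ge(L-1)r\delta$, because $r\delta\ge1$ and $\ln r\ge1$. Theorem \ref{t:pattern} gives
\begin{equation}\label{e:nu}
\mu(k,r)\le2+\me^{1/\ln r}\nu,\qquad\text{where}\quad\nu\le\ln B+R\ln\Big(1+\frac MR\Big)+R .
\end{equation}

\smallskip
\noindent\textbf{Case 1: $R\le r$.} Take $L=B^{4/r}$, which is admissible by Lemma \ref{l:adm1}. We have $\ln B\le k\ln2\le2r$, so $L-1=O((\ln B)/r)$. Moreover,
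\[
\ln B\le R\ln\frac{\me k}{R}=R\ln\frac rR+O(R),
\]
and in particular $\ln B=O(R\ln r)$. Therefore
\[
M=O\Big(1+\frac{(\ln B)^3\ln r}{r}\Big)=O\Big(1+\frac{R^3(\ln r)^4}{r}\Big).
\]
It follows that
\[
\nu\le R\ln\frac rR+R\ln\Big(1+\frac{R^2}{r}\Big)+O(R\ln\ln r)=R\ln\Big(R+\frac rR\Big)+O(R\ln\ln r).
\]

\smallskip
\noindent\textbf{Case 2: $R>r$ and $k\le2r^3$.} Take $L=22k^{1+4/r}/r$, which is admissible by Lemma \ref{l:adm2}. Here $k\le2R$ and $k^{4/r}=O(1)$. Thus $L=O(R/r)$ and $M=O(Rr\ln r)$. Since $\ln B\le k\ln 2=O(R)$, we obtain
\[
\nu\le R\ln r+O(R\ln\ln r).
\]

In both cases the upper bound on $\nu$ is $O(R\ln r)$. Hence the factor $\me^{1/\ln r}=1+O(1/\ln r)$ in \eqref{e:nu} adds only $O(R)$, and the theorem holds for $k\le2r^3$.

\smallskip
\noindent\textbf{Case 3: $k>2r^3$.} Put $g=\lfloor(k-1)/r^3\rfloor$ and $k_0=\lfloor(k-1)/g\rfloor+1$. Then
\[
r^3<k_0\le2r^3\qquad\text{and}\qquad g(k_0-1)+1\le k\le gk_0 .
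\]
By Lemma \ref{l:union},
\[
\frac{\mu(k,r)}{k}\le\frac{t(k_0,r)}{g^{r-1}}\cdot\frac{k^{r-1}}{r!}\le t(k_0,r)\frac{k_0^{r-1}}{r!}=\frac{\mu(k_0,r)}{k_0}\cdot\frac{k_0^r}{(k_0)_r}.
\]
The last factor is $1+O(1/r)$, since $k_0>r^3$. By Case 2, $\mu(k_0,r)/k_0\le\ln r+O(\ln\ln r)$. As $k=(1+O(r^{-2}))R$, we conclude that $\mu(k,r)\le R\ln r+O(R\ln\ln r)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
For every $\varepsilon>0$ there is $h_0$ such that, whenever $h=\min\{r,k-r\}\ge h_0$,
\[
\pi(K_k^r)\ge1-(1+\varepsilon)\frac{(k-r)\ln h}{\binom kr}.
\]
Consequently,
\[
\frac1{\binom{k-1}{r-1}}\le1-\pi(K_k^r)\le(1+\varepsilon)\frac{h\ln h}{\binom{k-1}{r-1}}.
\]
\end{thm}

\begin{proof}
Let $h\to\infty$, so that both $r$ and $R$ tend to infinity. If $R\le\sqrt r/\ln r$, then $h=R$ and $R^2/r\to0$. In this range Theorem \ref{t:LP}(2) gives $\mu(k,r)\le(1+o(1))R\ln h$.

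If $R>\sqrt r/\ln r$, then $h\ge\sqrt r/\ln r$ and $r/R\le h(\ln r)^2$. Theorem \ref{t:explicit} gives
\[
\mu(k,r)\le R\ln h+O(R\ln\ln r)=(1+o(1))R\ln h .
\]

This proves the first statement. The second follows from Lemma \ref{l:dC}, the identity $\binom kr=\frac kr\binom{k-1}{r-1}$, and the inequality $rR/k\le h$.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{t:LP} is used only in the range $R\le\sqrt r/\ln r$, where the bound was already known. In the remaining range the proof of the first statement is self-contained.

\medskip
The spectral form holds for every order, with an error term that depends on neither $\alpha$ nor $n$.

\begin{cor}\label{c:spec}
Let $\varepsilon$ and $h_0$ be as in Theorem \ref{t:main}, and let $h\ge h_0$. Then for all $\alpha\ge1$ and $n\ge r$,
\[
\bigg(1-(1+\varepsilon)\frac{(k-r)\ln h}{\binom kr}\bigg)\frac{(n)_r}{n^{r/\alpha}}\le\lambda^{(\alpha)}\big(Mon(K_k^r),n\big)\le\bigg(1-\frac{k}{r\binom kr}\bigg)n^{r-r/\alpha}.
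\]
\end{cor}

\begin{proof}
By Lemma \ref{l:KNS} there is a $K_k^r$-free $r$-graph $G$ of order $n$ with at least $\pi(K_k^r)\binom nr$ edges. The constant unit vector shows that $\lambda^{(\alpha)}(G)\ge\pi(K_k^r)(n)_rn^{-r/\alpha}$. Theorem \ref{t:main} now gives the lower bound.

Every two vertices of $K_k^r$ lie in a common edge, so a blow-up of a $K_k^r$-free $r$-graph is $K_k^r$-free. The upper bound follows from Lemmas \ref{l:flat} and \ref{l:dC}.
\end{proof}

\section{Application to colorings and further remarks}

An $r$-graph is \emph{$q$-colorable} if its vertices can be split into $q$ classes, none of which contains an edge. Let $m(r,q)$ be the least number of edges in an $r$-graph that is not $q$-colorable. The random construction of Erd\H os \cite{E64} gives $m(r,q)=O(r^2q^r\ln q)$. Alon \cite{A} observed that Tur\'an systems give better bounds when $q$ is large. In this way Akolzin and Shabanov \cite{AS} proved that $m(r,q)=O(r^3q^r\ln r)$ for $q>r$. Alon's reduction, combined with Theorem \ref{t:main}, saves a factor of order $r$.

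\begin{cor}
As $r\to\infty$, uniformly in $q\ge2$,
\[
m(r,q)\le\Big(\frac\me2+o(1)\Big)r^2q^r\ln r .
\]
\end{cor}

\begin{proof}
Let $k=\lceil r^2/2\rceil$ and $n=qk$. Every partition of $n$ vertices into $q$ classes has a class of size at least $k$. Hence a Tur\'an $(n,k,r)$-system is not $q$-colorable. By Lemma \ref{l:KNS} and Theorem \ref{t:main}, there is such a system with at most
\[
t(k,r)\binom nr\le\mu(k,r)\frac{(qk)^r}{(k)_r}\le(1+o(1))\,k\,q^r\ln r\cdot\frac{k^r}{(k)_r}
\]
edges. Finally, $k^r/(k)_r=\exp(r^2/(2k)+o(1))=\me+o(1)$.
\end{proof}

Corollary \ref{c:spec} rests on the asymptotic agreement between the edge problem and the spectral problem. Zheng, Li and Su \cite[Section 5]{ZLS} asked whether this agreement is exact for patterns. Let $EX(\mathcal P,n)$ and $SPEX_\alpha(\mathcal P,n)$ be the sets of $n$-vertex members of $\mathcal P$ with the most edges and with the largest $\alpha$-spectral radius, respectively. Their question is whether
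\[
SPEX_\alpha(\Col(P),n)\subseteq EX(\Col(P),n)
\]
for every $\alpha>1$, every $r$-pattern $P$ and all large $n$. The answer is negative for every $r\ge3$.

\begin{prop}
Let $r\ge3$ and $1<\alpha<r/2$. Let $P$ be the $r$-pattern on $\{1,2\}$ whose only multiset is $\{1,\dots,1,2\}$. Then for all sufficiently large $j$,
\[
SPEX_\alpha(\Col(P),rj)\cap EX(\Col(P),rj)=\emptyset .
\]
\end{prop}

\begin{proof}
Let $G(a,b)$ have classes of sizes $a$ and $b$, and let its edges be all $r$-sets with exactly $r-1$ vertices in the first class. Every $P$-colorable $r$-graph of order $rj$ is a subgraph of some $G(a,b)$ with $a+b=rj$. For $a\ge r-1$ and $b\ge1$ we have $e(G(a,b))=\binom a{r-1}b$, and
\[
\frac{e(G(a+1,b-1))}{e(G(a,b))}=\frac{(a+1)(b-1)}{(a-r+2)b}.
\]
With $a+b=rj$ fixed, this ratio decreases in $a$. It equals $j^2/(j^2-1)>1$ when $b=j+1$. When $b=j$ it equals
\[
1-\frac{1}{(r-1)j^2-(r-2)j}<1 .
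\]
So the unique edge extremal hypergraph is $G_0=G((r-1)j,j)$.

By Maclaurin's inequality and the power mean inequality, $\lambda^{(\alpha)}(G(a,b))$ is attained by a nonnegative vector that is constant on each class. Optimizing the two values gives
\[
\lambda^{(\alpha)}(G(a,b))=c\,e(G(a,b))\,(a^{r-1}b)^{-1/\alpha},
\]
where $c>0$ depends only on $r$ and $\alpha$. Let $G_1=G((r-1)j+1,j-1)$. As $j\to\infty$,
\begin{align*}
\ln\frac{\lambda^{(\alpha)}(G_1)}{\lambda^{(\alpha)}(G_0)}
&=-\frac1{(r-1)j^2}-\frac{r-1}\alpha\ln\Big(1+\frac1{(r-1)j}\Big)-\frac1\alpha\ln\Big(1-\frac1j\Big)+O(j^{-3})\\
&=\frac1{(r-1)j^2}\Big(\frac r{2\alpha}-1\Big)+O(j^{-3}).
\end{align*}
This is positive for large $j$, so $G_0$ is not spectral extremal.
\end{proof}

For $k\ge2r$, Lemma \ref{l:dC} and Theorem \ref{t:main} place $\mu(k,r)/k$ between $1/r$ and $(1+o(1))\ln r$. We do not know its order of magnitude, and we ask whether the construction of this paper is close to optimal.

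\begin{pro}
Is it true that $\mu(k,r)=k\,r^{o(1)}$ as $r\to\infty$, uniformly in $k\ge2r$?
\end{pro}

\end{document}
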